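\documentclass[reprint,amsmath,amssymb,aps,prb]{revtex4-1}
\usepackage{bm}
\begin{document}

\title{Exact upper critical velocity for mass superfluidity in ferromagnetic Bose-Einstein condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The paper determines how fast a ferromagnetic Bose-Einstein condensate with uniaxial anisotropy can flow without losing metastability. Sonin argued that this upper critical velocity stays finite at the easy-plane--easy-axis transition, where the Landau velocity vanishes, and estimated its order of magnitude. We find it exactly for uniform current states, at any field and any spin. For spin 1 and anisotropy energy $G(s_z-s_0)^2/2$ per unit mass, it equals $\sqrt{G/2}\,(1+s_0^2/4)$ in a channel. In the bulk a transverse spin current raises it to $\sqrt{G(1+s_0^2/4)}$. Both expressions hold up to twice the transition field, beyond which the Landau velocity is exact. In a narrow ring no stable texture of any shape exceeds the channel value by more than half a circulation quantum, and the phase-slip barriers are found exactly. In two and three dimensions we prove that states arbitrarily close to these limits are protected by a barrier independent of the system size. For spin 1 we also bound the velocity of every stable smooth texture.
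\end{abstract}

\maketitle

\section{Introduction}

It has been known since the work on $^3$He-$A$ in the 1970s that a superflow with a multicomponent order parameter can unwind through a smooth texture.\cite{BHM} The ferromagnetic Bose-Einstein condensate (BEC) has the same property.\cite{Ho,Ohmi} Uniaxial anisotropy restores persistent mass currents in it, and also allows spin supercurrents.\cite{Adv,Duine,Sonin}

We call a current state {\em stable} if it is a local minimum of the energy in the frame of the container. The {\em upper critical velocity} is the supremum of the mass velocity over stable states. It must be distinguished from the Landau velocity $v_L$, which refers to one particular state, the ground state set into motion.

Let the anisotropy energy per unit mass be $G(s_z-s_0)^2/2$, where $\bm s$ is the unit spin vector, $G>0$, and $s_0\ge0$ is proportional to the effective magnetic field. For bosons of spin $F\ge1$ put $c=\sqrt{G/2F}$. Then
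\begin{equation}
v_L=\begin{cases}c\sqrt{1-s_0^2},& s_0\le1,\\ 2c\sqrt{s_0-1},& s_0\ge1,\end{cases}
\label{vL}
\end{equation}
which vanishes at the transition $s_0=1$ between the easy-plane and easy-axis phases. Sonin\cite{Sonin} argued for $F=1$ that mass superfluidity nevertheless survives there, because full decay of the current needs vortices whose cores remain small. Vortex energies with logarithmic accuracy gave him an upper critical velocity of order $\sqrt G$. He also noticed that a special choice of phase gradients in the linear stability condition gives the finite velocity $\sqrt{G/2}$, but questioned the meaning of this value. The logarithmic approximation fails just where the barrier disappears. It therefore gives neither the critical velocity itself nor the range of fields in which $v_L$ is exceeded.

Related work has treated the linear stability of spin helices\cite{Lam08,Cherng} and the antiferromagnetic BEC.\cite{Sonin19} Lamacraft\cite{Lam17} solved the ring problem at fixed magnetization without the quadratic anisotropy. In $^3$He-$A$, helical textures can remain stable above the first instability of the flow,\cite{LVM} and their limit of stability was computed numerically.\cite{Kopu}

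The present paper goes from the stability of current states to their maximal velocity, and then to the barriers that protect them. For uniform current states (spin helices) and $0\le s_0\le2$, the upper critical velocity is
\begin{equation}
v_u=c\left(1+\frac{s_0^2}{4}\right)
\label{vu}
\end{equation}
in a channel, where mass and spin currents are collinear, and
\begin{equation}
V_u=c\sqrt{2F\left(1-\frac{s_0^2}{4}\right)+s_0^2}
\label{Vu}
\end{equation}
in the two- or three-dimensional bulk. For $s_0\ge2$ we have $v_u=V_u=v_L$. These formulas are derived in Secs.~\ref{bulk} and \ref{ring}. Section \ref{ring} also shows that {\em every} stable texture in a narrow ring of length $L$ obeys
\begin{equation}
|v|\le v_u+\frac{\pi\hbar}{mL},
\label{ringbound}
\end{equation}
where $m$ is the boson mass. Section \ref{slips} gives the exact phase-slip barriers in a long ring. Section \ref{nonlin} proves that a finite barrier exists also in two and three dimensions, with no assumption about the shape of vortices. Section \ref{any} bounds the velocity of arbitrary spin-1 textures.

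\section{Hydrodynamics with uniaxial anisotropy}

We use the model of Ref.~\onlinecite{Sonin}, written for arbitrary spin.\cite{Lam08} The mass density $\rho$ is constant, and the normalized wave function $\bm\psi$ is a spin coherent state. Its component with spin projection $l$ is
\begin{equation}
\psi_l=e^{i[\theta+(F-l)\varphi]}\,d^F_{lF}(\beta).
\end{equation}
Here $\beta$ and $\varphi$ are the polar angles of $\bm s$, and $d^F$ is the Wigner matrix. We write $u=s_z=\cos\beta$. The phase $\theta$ is defined wherever $u>-1$, and $\varphi$ wherever $|u|<1$.

From now on velocities are measured in units of $c$, lengths in units of $\hbar/mc$, and the energy density in units of $\rho c^2$. The energy is $E=\int e\,d\bm r$, with
\begin{align}
e&=\frac{v^2}{2}+\frac F4(\nabla\bm s)^2+F(u-s_0)^2,\label{e}\\
\bm v&=\nabla\theta+F(1-u)\nabla\varphi .
\end{align}
The first two terms of Eq.~(\ref{e}) add up to $|\nabla\bm\psi|^2/2$. All configurations of finite energy are allowed, including those with nonsingular vortices. The parameter $s_0$ is held fixed.

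\section{Uniform current states and Landau criterion}\label{landau}

A helix has constant $u$ with $|u|<1$, constant $\bm v$, and constant $\bm q=\nabla\varphi$. It is stationary if $\partial e/\partial u=0$ at fixed phase gradients:
\begin{equation}
2(u-s_0)=\bm v\cdot\bm q+\frac{uq^2}{2}.
\label{stat}
\end{equation}
Thus currents shift the spin away from its ground-state direction. A helix can be strongly tilted even at $s_0=1$.

Let $\eta$, $\vartheta$, and $\phi$ be perturbations of $u$, $\theta$, and $\varphi$, and put $\bm w=\bm v+u\bm q$. The quadratic part of $e$ is
\begin{align}
Q={}&\frac12\left|\nabla\vartheta+F(1-u)\nabla\phi-F\eta\bm q\right|^2\nonumber\\
&+\frac F4(1-u^2)|\nabla\phi|^2-F\eta\,\bm w\cdot\nabla\phi\nonumber\\
&+F\left(1-\frac{q^2}4\right)\eta^2+\frac{F|\nabla\eta|^2}{4(1-u^2)}.
\label{Q}
\end{align}
Take a Fourier mode with wave vector $k\bm n$, $|\bm n|=1$. Minimization over $\vartheta$ removes the longitudinal part of the first term. Minimization over $\phi$ gives $\nabla\phi=2\eta(\bm w\cdot\bm n)\bm n/(1-u^2)$. What remains is
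\begin{equation}
F|\eta|^2\left[D(\bm n)+\frac{k^2}{4(1-u^2)}\right],
\label{Qmin}
\end{equation}
where
\begin{align}
D(\bm n)&=\Lambda-\frac{(\bm w\cdot\bm n)^2}{1-u^2}-\frac F2(\bm q\cdot\bm n)^2,\label{D}\\
\Lambda&=1+\frac{2F-1}{4}q^2 .\nonumber
\end{align}
In an unbounded medium stability requires $D(\bm n)\ge0$ for all $\bm n$. We call the helix {\em strictly stable} if $D(\bm n)>0$ for all $\bm n$.

For $F=1$ this agrees with the dispersion relation of Ref.~\onlinecite{Sonin}. The criterion stated there,
\begin{equation}
\frac{w^2}{1-u^2}+\frac{q^2}4<1,
\label{collinear}
\end{equation}
is exact for $\bm w\parallel\bm q$, but is too restrictive for other orientations. At $\bm q=0$ it gives the first line of Eq.~(\ref{vL}).

The remaining uniform states are polarized, $u=\pm1$. At $u=1$ a small constant tilt $\beta$ with $\nabla\varphi=-\bm v$ changes $e$ by $F\beta^2(s_0-1-v^2/4)$. This perturbation is allowed in a ring too, since $\bm v=\nabla\theta$ is quantized in the same way as $\nabla\varphi$. Stability thus requires
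\begin{equation}
v^2\le4(s_0-1).
\label{pol}
\end{equation}
The state $u=-1$ obeys the same condition with $s_0\to-s_0$ and is never stable. Since $2\sqrt{s_0-1}\le s_0$, polarized states respect both limits (\ref{vu}) and (\ref{Vu}).

\section{Upper critical velocity in the bulk}\label{bulk}

We now maximize $|\bm v|$ under the conditions (\ref{stat}) and $D\ge0$. Introduce
\begin{equation}
\lambda=1-\frac{q^2}4,\qquad t=u-\frac{s_0}2,\qquad p=\bm w\cdot\bm q .
\end{equation}
Then $\Lambda=2F-(2F-1)\lambda$, and Eq.~(\ref{stat}) gives
\begin{align}
p&=2(u-s_0)+\frac{uq^2}2=4t-2u\lambda,\label{p}\\
v^2&=w^2-2up+u^2q^2=w^2+s_0^2-4t^2.\label{v2}
\end{align}

Let $X$ be the matrix with columns $\bm w/\sqrt{1-u^2}$ and $\sqrt{F/2}\,\bm q$. The condition $D\ge0$ says that no eigenvalue of $XX^T$ exceeds $\Lambda$. The same then holds for the $2\times2$ matrix $X^TX$. As $\Lambda-Fq^2/2=\lambda$, this means $\lambda\ge0$, $w^2\le\Lambda(1-u^2)$, and
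\begin{equation}
\lambda\left[\Lambda(1-u^2)-w^2\right]\ge\frac F2p^2 .
\label{gram}
\end{equation}

Let $s_0<2$. For $0<\lambda\le1$, substitution of Eqs.~(\ref{p}) and (\ref{gram}) into Eq.~(\ref{v2}) yields
\begin{align}
V_u^2-v^2\ge{}&4t^2+(2F-1)(1-u^2)\lambda\nonumber\\
&+\frac{2F}{\lambda}(t-u\lambda)^2+2Ft^2\left(\frac3\lambda-1\right).
\end{align}
Every term on the right is nonnegative. For $\lambda=0$, Eq.~(\ref{gram}) forces $p=t=0$, and $w^2\le2F(1-u^2)$ again gives $v\le V_u$.

The bound is sharp. Take a small $\lambda>0$ and
\begin{equation}
u=\frac{s_0}{2-\lambda},\quad q=2\sqrt{1-\lambda},\quad \bm w\perp\bm q .
\label{crossed}
\end{equation}
These helices satisfy Eq.~(\ref{p}) with $p=0$. They are strictly stable for all $w^2<\Lambda(1-u^2)$, so their velocities come arbitrarily close to $V_u$ as $\lambda\to0$.

The transverse spin current helps for a simple reason. By the first term of Eq.~(\ref{Q}), a modulation of $u$ in a direction normal to $\bm q$ creates a shear flow. No choice of $\vartheta$ can cancel this flow, so it adds to the stiffness of $u$.

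It remains to treat $s_0\ge2$. The condition $D\ge0$ at $\bm n\parallel\bm q$ gives $p^2\le(1-u^2)q^2\lambda$, which is trivially true also at $\bm q=0$. By Eq.~(\ref{p}) and the Cauchy inequality,
\begin{align}
2s_0&\le u\left(2+\frac{q^2}2\right)+q\sqrt{\lambda(1-u^2)}\nonumber\\
&\le\sqrt{4+3q^2}\le4 .
\end{align}
Equality throughout would need $q=2$ and $u=1$. Hence there is no stable helix at $s_0\ge2$. Only polarized states remain, and Eq.~(\ref{pol}) gives $v_u=V_u=v_L$.

\section{Upper critical velocity in a channel}\label{ring}

Neither mass nor spin flows through the walls of a channel, so a helix in it has $\bm v$ and $\bm q$ along the axis $x$. We treat these helices together with all other stationary textures that depend only on $x$, in a ring of length $L$. A prime on a field denotes $d/dx$.

\subsection{Stationary textures}

As in the mapping to a symmetric top,\cite{Lam17} the two cyclic angles give two constants,
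\begin{align}
a&=(1-u)\left[v+\tfrac12(1+u)\varphi'\right],\nonumber\\
b&=(1+u)\left[v-\tfrac12(1-u)\varphi'\right].
\label{ab}
\end{align}
The velocity of a stationary texture is the constant $v_0=(a+b)/2$. Define
\begin{align}
\Phi(u)&=\frac a{1-u}-\frac b{1+u},\nonumber\\
W(u)&=(u-s_0)^2-\frac{a^2}{2(1-u)}-\frac{b^2}{2(1+u)}.
\end{align}
For any constants $a,b$ and any configuration, stationary or not, completing squares gives
\begin{align}
e&-v_0\theta'-Fa\varphi'=\frac{(v-v_0)^2}2+\frac F4(1-u^2)(\varphi'-\Phi)^2\nonumber\\
&+F\left[\frac{\beta'^2}4+W(u)\right]+\left(F-\frac12\right)v_0^2 .
\label{identity}
\end{align}

In a stationary texture both squares vanish, and $W-\beta'^2/4$ is a constant $h$. Therefore $u'^2=4R(u)$, where
\begin{equation}
R=(1-u^2)(W-h)=-u^4+2s_0u^3+\dots
\end{equation}
is a quartic with $R(1)=-a^2$ and $R(-1)=-b^2$. A nonconstant $u(x)$ oscillates between adjacent simple roots $u_1<u_2$. A helix corresponds to a double root $u_1=u_2$. In either case put $\bar u=(u_1+u_2)/2$, so that $|\bar u|<1$. The four roots sum to $2s_0$, and hence
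\begin{align}
R&=(u_2-u)(u-u_1)S(u),\nonumber\\
S&=(u-\mu)^2+\text{const},\qquad \mu=s_0-\bar u>-1 .
\end{align}
Evaluating $R$ at $u=\pm1$ we obtain
\begin{align}
a^2&=(1-u_1)(1-u_2)S(1),\nonumber\\
b^2&=(1+u_1)(1+u_2)S(-1).
\label{abS}
\end{align}

\subsection{Condition imposed by stability}

We claim that every stable texture of this kind with $v_0\ne0$ satisfies
\begin{equation}
\min_{u_1\le u\le u_2}S(u)\le\sigma^2,\qquad \sigma=\pi/L .
\label{Smin}
\end{equation}

For a helix, Eq.~(\ref{ab}) gives
\begin{equation}
S(u_1)=-\frac{1-u_1^2}2\,\frac{d^2W}{du^2}\bigg|_{u_1}=-(1-u_1^2)D(\hat{\bm x}).
\label{SD}
\end{equation}
The claim follows from Eq.~(\ref{Qmin}) at $k=2\pi/L$.

For a nonconstant $u(x)$ the period is
\begin{equation}
T=\int_{u_1}^{u_2}\frac{du}{\sqrt{R(u)}}\le\frac{\pi}{\sqrt{\min S}},
\end{equation}
so it suffices to prove $T=L$. Suppose that $T<L$. Since $a$ and $b$ do not both vanish, Eq.~(\ref{abS}) shows that there is a turning point $x_0$ with $|u|<1$. There $\bm\psi'$ consists only of the two phase rotations. The field
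\begin{equation}
\bm Y=\bm\psi'-\theta'(x_0)\,\partial_\theta\bm\psi-\varphi'(x_0)\,\partial_\varphi\bm\psi
\end{equation}
is a combination of three symmetry variations, so it solves the linearized stationarity equations. It vanishes at $x_0$. It also vanishes at $x_0+T$, because $a$, $b$, and $u$ determine $\theta'$ and $\varphi'$.

Consider the perturbation equal to $\bm Y$ between these two points and to zero elsewhere. Integration by parts shows that its second variation is zero. If the second variation were nonnegative, this perturbation would minimize it and would solve the linearized equations on the whole ring. A solution vanishing on an interval vanishes identically, which contradicts $u'\not\equiv0$. This is Jacobi's conjugate-point argument, and it proves Eq.~(\ref{Smin}). A related classification of stable one-dimensional profiles was obtained for the easy-plane Landau--Lifshitz equation in Ref.~\onlinecite{JLW}.

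\subsection{Maximal velocity}

We combine Eqs.~(\ref{abS}) and (\ref{Smin}) with $(1\mp u_1)(1\mp u_2)\le(1\mp\bar u)^2$. There are two cases.

Let $\mu\le1$, which is possible only for $s_0<2$. The constant in $S$ is at most $\sigma^2$, so
\begin{align}
|a|&\le(1-\bar u)(1-\mu+\sigma),\nonumber\\
|b|&\le(1+\bar u)(1+\mu+\sigma).\nonumber
\end{align}
Since $\bar u+\mu=s_0$,
\begin{equation}
|v_0|\le1+\bar u\mu+\sigma\le1+\frac{s_0^2}4+\sigma .
\end{equation}

Let $\mu>1$. Then $S$ decreases on $[-1,1]$, so $S(1)\le\sigma^2$ and $S(-1)=S(1)+4\mu\le\sigma^2+4\mu$. This gives
\begin{equation}
|v_0|\le(1+\bar u)\sqrt{s_0-\bar u}+\sigma .
\label{case2}
\end{equation}
For $s_0\le2$ we use
\[
(1+\bar u)\sqrt\mu\le\frac{(1+\bar u)(1+\mu)}2\le\frac{(2+s_0)^2}8\le1+\frac{s_0^2}4 .
\]
For $s_0\ge2$ the first term in Eq.~(\ref{case2}) increases with $\bar u$ up to $\bar u=1$, and is at most $2\sqrt{s_0-1}$.

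Together with Eq.~(\ref{pol}) for polarized states, this proves the bound (\ref{ringbound}) for all stable textures.

To see that $v_u$ is reached for $s_0<2$, take $u_0=s_0/2$, $0<\delta<1-u_0$, and
\begin{align}
a&=(1-u_0)\sqrt{(1-u_0)^2-\delta^2},\nonumber\\
b&=(1+u_0)\sqrt{(1+u_0)^2-\delta^2}.
\label{family}
\end{align}
Then $dW/du=0$ at $u_0$, and $S=(u-u_0)^2-\delta^2$. For collinear currents $D(\bm n)$ is smallest at $\bm n=\hat{\bm x}$, so these helices are strictly stable by Eq.~(\ref{SD}). Their velocity is
\begin{equation}
v_0=v_u-\frac{\delta^2}2+O(\delta^4).
\label{vdelta}
\end{equation}
The limiting helix has $s_z=s_0/2$ and $\varphi'=-s_0$. Strict stability survives small changes of the phase gradients, so their quantization is immaterial as $L\to\infty$.

\section{Phase slips in a narrow ring}\label{slips}

We define the barrier as the least energy that must be added to deform a state continuously into one of lower energy. The calculation follows the idea of Langer and Ambegaokar,\cite{LA} applied to magnetic wires in Ref.~\onlinecite{Kim}. We bound the barrier from both sides, so no choice of saddle point has to be assumed.

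Take a strictly stable helix with $u=u_0$, $b\ne0$, and energy $E_0$, in a long ring commensurate with it. Now $S$ has two roots $u_-<u_0<u_+$. By Eq.~(\ref{abS}), $u_->-1$ and $u_+\le1$, with $u_+=1$ only for $a=0$. We have
\begin{align}
\Delta W&\equiv W(u)-W(u_0)\nonumber\\
&=\frac{(u-u_0)^2(u_+-u)(u-u_-)}{1-u^2}.
\end{align}
While $u(x)$ stays in $[u_-,u_+]$, the winding of $\theta$ cannot change. The winding of $\varphi$ can change only if $a=0$, and then it drops out of Eq.~(\ref{identity}). Integration of that identity gives
\begin{align}
E-E_0=\int dx\bigg[&\frac{(v-v_0)^2}2+\frac F4(1-u^2)(\varphi'-\Phi)^2\nonumber\\
&+\frac F4\beta'^2+F\Delta W\bigg]\ge0 .
\label{excess}
\end{align}
A path to lower energy must therefore reach $u_-$ at some point of the ring or, if $a\ne0$, reach $u_+$.

Consider the first moment at which this happens, and let $E-E_0$ be bounded as $L\to\infty$. By the first two terms of Eq.~(\ref{excess}), $\theta'$ differs from
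\[
v_0-F(1-u)\Phi=v_0-Fa+Fb\,\frac{1-u}{1+u}
\]
by a function whose average is $O(L^{-1/2})$. The average of $\theta'$ is unchanged, and the displayed function is strictly monotonic in $u$. Hence $u=u_0+O(L^{-1/2})$ somewhere on the ring.

The profile thus passes twice between this value and $u_\pm$. Using $\beta'^2/4+\Delta W\ge|\beta'|\sqrt{\Delta W}$, we obtain $E-E_0\ge B_\pm-o(1)$, where
\begin{equation}
B_\pm=2F\int_{u_0}^{u_\pm}\frac{(u-u_0)\sqrt{(u_+-u)(u-u_-)}}{1-u^2}\,du .
\label{B}
\end{equation}

Conversely, take a single peak whose two tails obey $\beta'^2=4\Delta W$, and move its tip from $u_0$ to $u_\pm$. Choose the phases so that both squares in Eq.~(\ref{excess}) vanish. Then add gradients of order $1/L$ to keep the windings fixed, at a cost $O(1/L)$. Along this path the excess energy rises to $B_\pm+o(1)$. Finally push the tip slightly beyond $u_\pm$, where $\Delta W<0$, and widen it into a plateau. The push costs arbitrarily little, and a long enough plateau brings the energy below $E_0$.

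So at $L\to\infty$ the barrier is exactly $\min(B_+,B_-)$ for $a\ne0$, and $B_-$ for $a=0$. The unit of energy is $\rho A\hbar c/m$, where $A$ is the cross section.

For the family (\ref{family}), $u_\pm=u_0\pm\delta$, and Eq.~(\ref{B}) gives $B_\pm\ge2F\delta^3/3$. By Eq.~(\ref{vdelta}), the two barriers vanish together at the upper critical velocity:
\begin{equation}
B_\pm\simeq\frac{2F\,[2(v_u-v_0)]^{3/2}}{3(1-s_0^2/4)} .
\end{equation}

The branch $a=0$, or $v_0=-(1+u_0)\varphi'/2$, is also of interest. It is the state that Ref.~\onlinecite{Sonin} identifies as the end of partial relaxation by low-energy vortices. Equation (\ref{excess}) confirms that phase slips through $u=1$ cannot lower its energy. On this branch
\begin{equation}
v_0^2=(1+u_0)^2(s_0-u_0),\quad u_-=2(s_0-u_0)-1 .
\end{equation}
Strict stability means $u_-<u_0$. For $s_0<2$ the branch therefore ends at $u_0=(2s_0-1)/3$, with velocity
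\begin{equation}
v_*=2\left(\frac{1+s_0}3\right)^{3/2}.
\end{equation}
At the transition the branch covers all velocities $0<v_0<v_*$, and its barrier tends to $2\pi F$ as $v_0\to0$.

\section{Barriers in two and three dimensions}\label{nonlin}

In more than one dimension a perturbation of arbitrarily small energy can turn the spin to a pole and create a tight vortex pair or ring. Positivity of $Q$ therefore does not by itself imply a barrier. We now prove that every strictly stable helix has one. We use local averaging to define winding numbers for fields of small energy, an idea known from the theory of Sobolev maps and Ginzburg--Landau functionals.\cite{SU,Almeida}

Consider a periodic box of dimension $d\le3$ with all sides at least 1. A collinear helix in a rectangular channel reduces to this case by reflection in the walls. Below, $C$ and $\gamma$ denote positive constants independent of the box, and $\|\cdot\|_p$ is the $L^p$ norm.

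Let $\bm f$ be the field obtained from $\bm\psi$ by removing the linearly growing phases of the helix. The helix itself then becomes a constant on the torus $\mathcal T$ of states with $u=u_0$. For an arbitrary configuration put $\eta=u-u_0$ and
\begin{equation}
N=\int\left(|\nabla\bm f|^2+\eta^2\right)d\bm r .
\end{equation}
We follow a deformation of the helix, continuous in the Sobolev norm $H^1$, as long as $N$ stays below a small constant.

\subsection{Separation of vortex cores}

Let $\bar{\bm f}(\bm r)$ be the average of $\bm f$ over the unit cube centered at $\bm r$. The distance from $\bm f$ to $\mathcal T$ is at most $C|\eta|$. By the Poincar\'e inequality, the squared distance from $\bar{\bm f}(\bm r)$ to $\mathcal T$ is at most $C$ times the contribution of this cube to $N$. For small $N$ the nearest point $\bm f_*(\bm r)\in\mathcal T$ is therefore defined everywhere, and
\begin{equation}
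\|\nabla\bm f_*\|_2^2+\|\bm f-\bm f_*\|_2^2\le CN .
\end{equation}
The winding numbers of the pair of phases $\Theta_*$ of $\bm f_*$ are integers depending continuously on $\bm f$. They remain zero, so $\Theta_*$ is periodic.

Fix a small $\epsilon$, and let $\Omega$ be the set where $|\bm f-\bm f_*|>\epsilon$. It contains all vortex cores. The Sobolev inequality $\|g\|_4^2\le C(\|\nabla g\|_2^2+\|g\|_2^2)$ bounds its volume:
\begin{equation}
|\Omega|\le\epsilon^{-4}\|\bm f-\bm f_*\|_4^4\le C\epsilon^{-4}N^2 .
\label{Omega}
\end{equation}

Outside $\Omega$ the phases of $\bm f$ differ from $\Theta_*$ by small, uniquely defined amounts. Multiply these differences by a smooth cutoff function of $|\bm f-\bm f_*|$ that equals 1 outside $\Omega$ and vanishes before they become ambiguous. Adding the result to $\Theta_*$ gives a periodic pair $\Theta$. It coincides with the phases of $\bm f$ outside $\Omega$, and $\|\nabla\Theta\|_2^2\le CN$.

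Put $j=\nabla\Theta$ outside $\Omega$ and $j=0$ inside. Then $y=j-\nabla\Theta$ is supported in $\Omega$, and $\|y\|_2^2\le CN$.

\subsection{Lower bound for the energy}

Inside $\Omega$ we use $e-e_0\ge|\nabla\bm f|^2/4-C$, where $e_0$ is the energy density of the helix. Outside $\Omega$ we have $|\eta|\le C\epsilon$. Since $e$ is quadratic in gradients, with coefficients smooth in $u$, there
\begin{align}
e-e_0\ge{}&J\cdot j+Q_0(\eta,j)+\gamma|\nabla\eta|^2\nonumber\\
&-C\epsilon\left(\eta^2+|j|^2\right),
\label{good}
\end{align}
with $C$ and $\gamma$ independent of $\epsilon$. Here $J$ is the constant pair of currents, and
\[
Q_0=\tfrac12\,j\cdot Mj+\eta\,\Gamma\cdot j+\tfrac12e_{uu}\eta^2
\]
is the form (\ref{Q}) without its last term. Its coefficients are constant, and the positive $2\times2$ matrix $M$ acts only on the index labeling the two phases.

Vortices can lower the energy through the linear term. But $\int J\cdot\nabla\Theta=0$, so at fixed $\epsilon$ Eq.~(\ref{Omega}) gives
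\begin{equation}
\left|\int J\cdot j\right|\le C|\Omega|^{1/2}\|y\|_2=O(N^{3/2}).
\end{equation}

The integral of $Q_0$ can be extended to the whole box with an error $O(|\Omega|)$. Decompose $j=j_\parallel+Pj$, where $j_\parallel$ is a gradient of periodic functions and $P$ is the complementary orthogonal projector. As $Pj=Py$,
\begin{align}
\int Q_0(\eta,j)={}&\int Q_0(\eta,j_\parallel)+\frac12\int Pj\cdot MPj\nonumber\\
&+\int P(\eta\Gamma)\cdot y .
\end{align}
Strict stability makes $Q_0(\eta,j_\parallel)$ positive definite on each Fourier mode, uniformly in its direction. It also gives $e_{uu}>0$, which covers the constant mode. The first two terms are thus at least $\gamma\int(\eta^2+|j|^2)$. The projector $P$ commutes with derivatives, so by the H\"older and Sobolev inequalities the last term is bounded by
\[
\|P(\eta\Gamma)\|_4\,|\Omega|^{1/4}\|y\|_2=O(N^{3/2}).
\]

Now fix $\epsilon$ small enough to absorb the last term of Eq.~(\ref{good}). Outside $\Omega$, $|\nabla\bm f|^2\le C(|j|^2+|\nabla\eta|^2)$. Collecting all terms, we obtain
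\begin{equation}
E-E_0\ge\gamma N-CN^{3/2}.
\label{coercive}
\end{equation}
Hence there is an $N_1>0$ such that $E-E_0\ge\gamma N/2$ until $N$ first reaches $N_1$. Any path to lower energy crosses a barrier of height at least $\gamma N_1/2$, whatever the size of the system.

The proof also covers polarized states with $v^2<4(s_0-1)$. There $\mathcal T$ is the circle $u=1$, only the phase $\vartheta$ is kept, and $1-u$ replaces $\eta^2$. The place of Eq.~(\ref{good}) is taken by
\begin{align}
e-e_0\ge{}&\bm v\cdot\nabla\vartheta+\tfrac12|\nabla\vartheta+F(1-u)\nabla\varphi|^2+\tfrac F4|\nabla\bm s|^2\nonumber\\
&-Fv\tan\tfrac\beta2\,|\nabla\bm s|+4F(s_0-1)\sin^2\tfrac\beta2 ,\nonumber
\end{align}
where $\bm v$ is the unperturbed velocity. For small $\beta$ the terms after the first are positive definite pointwise, so Eq.~(\ref{coercive}) follows without the projection step.

Thus, at every field, both $v_u$ and $V_u$ are approached by states protected by finite barriers.

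\section{Arbitrary textures in the spin-1 BEC}\label{any}

One may ask whether a more complicated texture, such as an array of nonsingular vortices, could carry a much larger current. For $F=1$ we exclude this by the averaging method of Lawson and Simons.\cite{LS,Leung} Consider any smooth stable texture in a periodic box, or in a periodic channel with simply connected cross section.

The order parameter is now a rotation. Represent it by a unit quaternion $g$, defined up to sign, and put $\partial_ig=g\,\bm\omega_i/2$. Then $v_i^2=\omega_{i3}^2$ and
\[
e=\frac12\sum_i\bm\omega_i\cdot I\bm\omega_i+(u-s_0)^2,\quad I=\mathrm{diag}(\tfrac12,\tfrac12,1).
\]
Under $g\to g\exp(\tau\bm\xi/2)$, the vector $\bm\omega_i$ becomes $\bm\omega_i+\tau\bm\kappa_i+\tau^2\bm\kappa_i\times\bm\xi/2+\dots$, where $\bm\kappa_i=\partial_i\bm\xi+\bm\omega_i\times\bm\xi$. With dots denoting $d/d\tau$ at $\tau=0$,
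\begin{align}
\ddot e={}&\sum_i\left[\bm\kappa_i\cdot I\bm\kappa_i+I\bm\omega_i\cdot(\bm\kappa_i\times\bm\xi)\right]\nonumber\\
&+2\dot u^2+2(u-s_0)\ddot u .
\label{second}
\end{align}

Define four perturbations by $\xi_0+\bm\xi=g^{-1}\mathsf e$, where $\mathsf e$ runs over the four basis quaternions. Sums over them obey $\sum\xi_\alpha\xi_\beta=\delta_{\alpha\beta}$ for $\alpha,\beta=0,\dots,3$. Differentiation gives $\bm\kappa_i=(\bm\omega_i\times\bm\xi-\xi_0\bm\omega_i)/2$, and therefore
\begin{align}
\sum\bm\kappa_i\cdot I\bm\kappa_i&=\tfrac14\omega_i^2\,\mathrm{tr}\,I,& \sum\bm\kappa_i\times\bm\xi&=-\bm\omega_i,\nonumber\\
\sum\dot u^2&=1-u^2,& \sum\ddot u&=-2u .\nonumber
\end{align}
The spin gradients cancel in the sum, leaving
\begin{equation}
\sum\ddot e=-\frac{v^2}2+2(1-3u^2+2s_0u).
\end{equation}

If $g$ changes sign along some periods $L_i$, replace each $\bm\xi$ by the two single-valued fields $\bm\xi\cos\chi$ and $\bm\xi\sin\chi$. Here $\chi=\sum\pi x_i/L_i$, summed over those periods. By Eq.~(\ref{second}) this adds only $|\nabla\chi|^2\,\mathrm{tr}\,I$. Stability requires the integral of the sum to be nonnegative. Since $1-3u^2+2s_0u\le1+s_0^2/3$, the volume average of $v^2$ obeys
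\begin{equation}
\langle v^2\rangle\le4\left(1+\frac{s_0^2}3\right)+4\pi^2\sum_iL_i^{-2}.
\label{universal}
\end{equation}
For $s_0\le2$ the first term is at most $7V_u^2/3$. So in a macroscopic sample no stable smooth texture has a root-mean-square velocity above $1.53\,V_u$.

\section{Discussion and conclusions}

Let us collect the results for spin 1 at the phase transition, where $v_L=0$. In ordinary units,
\begin{equation}
v_*=\sqrt{\frac{16G}{27}},\quad v_u=\frac54\sqrt{\frac G2},\quad V_u=\sqrt{\frac{5G}4}.
\end{equation}
The first velocity limits the state left after partial relaxation. The second limits all helices in a channel and all textures in a long narrow ring. The third limits all helices in the bulk.

This proves the survival of mass superfluidity predicted in Ref.~\onlinecite{Sonin}, and makes the absence of an anomaly precise: Eqs.~(\ref{vu}) and (\ref{Vu}) are analytic at $s_0=1$. The fastest states have $s_z=s_0/2$, so their spin reaches the axis only at $s_0=2$. At this field, twice the transition field, superflow beyond the Landau velocity ends. The gain from crossed currents exists even at zero field, where it allows a spin-1 superflow $\sqrt2$ times faster than the spin waves of the ground state. It requires a geometry in which spin can flow across the mass current.

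The velocities were maximized at a given effective field. If the total spin is conserved, the optimal helix must be prepared with the appropriate magnetization. The conservation law then only restricts the decay paths, so the lower bounds on barriers remain valid.

All results belong to the incompressible, fully magnetized model. As in Ref.~\onlinecite{Sonin}, it applies when the anisotropy is weak compared with both interaction energies. We have calculated barriers and not decay rates. Finally, for nonuniform textures in two and three dimensions we have only the bound (\ref{universal}). Whether some of them exceed $V_u$ within that margin remains open.

\end{document}
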